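\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Mag}{Mag}

\title{Curvature, edges and the magnitude of Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

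\begin{abstract}
We determine, in every dimension $n\geq 2$, which terms in the expansion of the magnitude function $\M_X(R)$ at $R=\infty$ are intrinsic volumes. For a smooth, compact domain $X\subseteq\R^n$ we give a finite recursion for all coefficients $c_k$ and closed formulas for $c_3$ and $c_4$. The coefficient $c_3$ combines the total scalar curvature of $\partial X$ with a negative multiple of the Willmore energy, which corrects a theorem of Gimperlein and Goffeng. No $c_k$ with $k\geq 3$ is proportional to an intrinsic volume. For arbitrary convex bodies the first two terms are multiples of intrinsic volumes, but the third is not. Hence the Leinster-Willerton conjecture fails for convex bodies in all dimensions $n\geq2$, however its constants are chosen.
\end{abstract}

\maketitle

\section*{Introduction}

Magnitude is a measure of the size of a metric space, which Leinster \cite{leinster} derived from the Euler characteristic of enriched categories. For a finite set $\Xi\subseteq\R^n$, the number $\Mag(\Xi)$ is the sum of the entries of the inverse of the matrix $(\e^{-|x-y|})_{x,y\in\Xi}$. For a compact set $X\subseteq\R^n$ one takes the supremum over all finite subsets \cite{meckes1}. The geometry of $X$ becomes visible in the magnitude function $\M_X(R):=\Mag(RX)$ for large $R$.

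Leinster and Willerton \cite{leinwill} predicted that the magnitude function of a convex set is $\sum_{k}V_k(X)R^k/(k!\omega_k)$, where $V_k$ is the $k$-th intrinsic volume and $\omega_k$ the volume of the unit ball $B_k\subseteq \R^k$. Barcel\'o and Carbery \cite{barcarbs} showed that $B_5$ is a counterexample. Put $m:=(n+1)/2$. For a compact domain with smooth boundary there is nevertheless an expansion
\begin{equation}
\label{expansion}
\M_X(R)\sim\frac{1}{n!\omega_n}\sum_{k=0}^\infty c_k(X)R^{n-k},\quad\mbox{as $R\to\infty$},
\end{equation}
due to Gimperlein and Goffeng \cite{gg} for odd $n$ and to Gimperlein, Goffeng and Louca \cite{ggl1,ggl2} in general. Let $\sigma_j$ be the $j$-th elementary symmetric function of the principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ of $\partial X$, taken positive on balls, and let $H=\sigma_1/(n-1)$ be the mean curvature. These works show that
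$$c_0(X)=\vol_n(X),\quad c_1(X)=m\vol_{n-1}(\partial X),\quad c_2(X)=\frac{m^2}{2}\int_{\partial X}\sigma_1\,\rd S.$$
For convex $X$ one has $\int_{\partial X}\sigma_{k-1}\,\rd S=k\omega_kV_{n-k}(X)$, so all three are multiples of intrinsic volumes. This leads to the following conjecture from \cite{ggw}. We weaken it by asking only for convex bodies, that is, compact convex sets with interior points.

\begin{conj}
\label{weak}
There are constants $\gamma_{0,n},\dots,\gamma_{n,n}$ such that every convex body $X\subseteq\R^n$ satisfies $\M_X(R)=\sum_{k=0}^n\gamma_{k,n}V_k(X)R^k+o(1)$ as $R\to\infty$.
\end{conj}

The main theorem of Gimperlein and Goffeng in \cite{ggw} states that, for odd $n\geq3$, the coefficient $c_3$ is a non-zero multiple of the Willmore energy $\mathcal{W}(\partial X)=\int_{\partial X}H^2\rd S$. They deduce that Conjecture \ref{weak} fails in these dimensions. For $n=2$, computer calculations reported in \cite[Remark 1.2]{ggl2} give $c_3\propto\int H^2$ and $c_4\propto\int H^3$, and it is asked there whether $c_k\propto\int H^{k-1}$ for all $n$ and $k$.

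Our first result computes $c_3$ and $c_4$, with their constants, in all dimensions.

\begin{thm}
\label{main}
Let $n\geq2$ and let $X\subseteq\R^n$ be a compact domain with smooth boundary. Then
\begin{align*}
c_3(X)&=\frac{m(2m^2+1)}{6}\int_{\partial X}\sigma_2\,\rd S-\frac{m(n-1)^2}{8}\,\mathcal{W}(\partial X),\\
c_4(X)&=\frac{m^2}{8}\int_{\partial X}\left(\sigma_1^3-4\sigma_1\sigma_2+2(m^2+2)\sigma_3\right)\rd S.
\end{align*}
For every $k\geq1$ one has $c_k(X)=\int_{\partial X}b_{k-1}\,\rd S$, where $b_{k-1}$ is given by the finite algebraic formulas \eqref{recursion} and \eqref{density} below.
\end{thm}

Thus the Willmore energy does occur in $c_3$, but with a negative factor and together with the integral of the scalar curvature $2\sigma_2$. In particular, \emph{the formula in \cite[Theorem 2]{ggw} is not correct as stated}. Remark \ref{discrepancy} confirms this by an elementary example and identifies the step responsible. For $n=3$, the Gauss-Bonnet theorem shows that the constant term of $\M_X$ is
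$$\frac32\chi(X)-\frac{\mathcal{W}(\partial X)}{8\pi}=\chi(X)-\frac{1}{32\pi}\int_{\partial X}(\kappa_1-\kappa_2)^2\,\rd S.$$
It equals the Euler characteristic precisely when $\partial X$ is a union of round spheres. For $B_5$, Theorem \ref{main} gives $5!\M_{B_5}(R)=R^5+15R^4+90R^3+255R^2+315R+O(1)$, in agreement with the exact formula in \cite{barcarbs}.

The conclusion of \cite{ggw} that $c_3$ is not an intrinsic volume remains true, and it extends to every later coefficient.

\begin{thm}
\label{allk}
Let $n\geq2$ and $k\geq3$.
\begin{enumerate}[a)]
\item There are smooth convex bodies $X_\delta\subseteq\R^n$ which converge to a convex body in the Hausdorff metric as $\delta\to0$, and a constant $a\neq0$, such that $c_k(X_\delta)=(a+o(1))\delta^{2-k}$.
\item On smooth, compact domains, $c_k$ is a constant multiple of $\int_{\partial X}H^{k-1}\rd S$ if and only if $n=2$ and $k\leq4$.
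\end{enumerate}
\end{thm}

Part b) answers the question from \cite{ggl2}. In the plane, Conjecture \ref{weak} holds for smooth bodies by \eqref{expansion}, so to decide it we have to drop the smoothness assumption. We call the $(n-2)$-dimensional faces $E$ of a polytope its \emph{ridges}, and write $\alpha_E$ for the angle between the outer normals of the two facets meeting at $E$.

\begin{thm}
\label{convex}
Let $n\geq2$.
\begin{enumerate}[a)]
\item Every convex body $X\subseteq\R^n$ satisfies
$$n!\omega_n\M_X(R)=\vol_n(X)R^n+m\vol_{n-1}(\partial X)R^{n-1}+O(R^{n-2}).$$
\item There is a function $e_n:(0,\pi)\to\R$ such that, if $X$ is a polytope, the remainder in a) equals $R^{n-2}\sum_Ee_n(\alpha_E)\vol_{n-2}(E)+O(R^{n-3})$. This function is not linear:
\begin{equation}
\label{nonlinear}
2e_n(\alpha)-e_n(2\alpha)=\frac{n+1}{3\pi}\alpha^2+o(\alpha^2),\quad\mbox{as $\alpha\to0$}.
\end{equation}
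\end{enumerate}
\end{thm}

The proofs start from Meckes's description of magnitude as a capacity and do not use the symbol computations in \cite{gg,ggw,ggl1,ggl2}. We localize by exponential weights, in the manner of Combes and Thomas \cite{ct}, and expand the minimizer in powers of a function whose graph is the boundary. Such expansions are classical for the Dirichlet-Neumann operator of the Laplacian \cite{cm,cs}. The terms are computed by Wiener-Hopf factorization \cite{eskin}, a technique brought to magnitude in \cite{ggl1}. The ridge terms are analogous to the corner terms in the heat content of a polygon \cite{vdb}.

Intrinsic volumes are Hausdorff continuous, so Theorem \ref{allk} shows that $c_k$ is not a multiple of one when $k\geq3$. Suppose next that the sum in Theorem \ref{convex}b) were equal to $\gamma V_{n-2}(X)=\frac{\gamma}{2\pi}\sum_E\alpha_E\vol_{n-2}(E)$ for all polytopes. Taking the product of a regular $N$-gon with $[0,\ell]^{n-2}$ and letting $\ell\to\infty$, we would get $Ne_n(2\pi/N)=\gamma$ for all $N\geq3$, contrary to \eqref{nonlinear}. We therefore know exactly how much of Conjecture \ref{weak} is true.

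\begin{cor}
Let $n\geq2$ and $0\leq k\leq n$. On smooth convex bodies, $c_k$ is a constant multiple of $V_{n-k}$ if and only if $k\leq2$. Constants $\gamma_{j,n}$ such that
$$\M_X(R)=\sum_{j=n-k}^n\gamma_{j,n}V_j(X)R^j+o(R^{n-k})$$
for all convex bodies $X\subseteq\R^n$ exist if and only if $k\leq1$. In particular, Conjecture \ref{weak} fails in every dimension $n\geq2$.
\end{cor}

\section*{Background and notation}

Throughout, $n\geq2$, $m=(n+1)/2$ and $p:=\lfloor m\rfloor$. Points of $\R^n$ are written $z=(x,t)\in\R^{n-1}\times\R$. The positive constants $c,C$ may change from line to line. We equip the real Sobolev space $H^m=H^m(\R^n)$ with the inner product $Q(u,v):=\langle(1-\Delta)^mu,v\rangle$ and its norm $\|\cdot\|$. Since $m>n/2$, this space embeds into the bounded continuous functions.

\begin{prop}[Meckes \cite{meckes2}]
\label{capacity}
Every compact set $X\subseteq\R^n$ satisfies
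$$n!\omega_n\Mag(X)=\min\{\|u\|^2: u\in H^m,\ u=1\mbox{ on }X\}.$$
\end{prop}

Write $(1+|\xi|^2)^p=\sum_{|\beta|\leq p}a_\beta\xi^{2\beta}$. Then
\begin{gather}
\label{form}
Q(u,v)=\sum_{|\beta|\leq p}a_\beta\left(\int\partial^\beta u\,\partial^\beta v\,\rd z+[\partial^\beta u,\partial^\beta v]\right),\\
\nonumber
[f,g]:=\iint(f(z)-f(z'))(g(z)-g(z'))J(z-z')\,\rd z'\rd z.
\end{gather}
Here $J=0$ for odd $n$. For even $n$, $[\cdot,\cdot]$ is the form of $\sqrt{1-\Delta}-1$, and $J$ is a positive multiple of $|z|^{-m}K_m(|z|)$, with $K_m$ the modified Bessel function \cite[Section 7.12]{liebloss}. In this case $J(z)\geq c|z|^{-n-1}$ for $|z|\leq3$, and
\begin{equation}
\label{kernel}
|\partial^\gamma J(z)|\leq C_\gamma|z|^{-n-1-|\gamma|}\e^{-|z|/2}.
\end{equation}
Formula \eqref{form} also makes sense if $v\in H^m$ has compact support and $u$ is uniformly locally in $H^m$.

\begin{deef}
A \emph{potential} of a closed set $X\subseteq\R^n$ is a function $u$, uniformly locally in $H^m$, such that $u=1$ on $X$ and $Q(u,\phi)=0$ for all compactly supported $\phi\in H^m$ which vanish on $X$.
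\end{deef}

\begin{lem}
\label{local}
Every closed set $X$ has a unique potential $u_X$. If $X$ and $Y$ agree in a ball $B(z_0,L)$, then, with constants depending only on $n$,
$$|u_X(z_0)-u_Y(z_0)|\leq C\e^{-cL}.$$
Moreover $|u_X(z)|\leq C\e^{-c\dist(z,X)}$, and for compact $X$,
\begin{equation}
\label{integral}
n!\omega_n\Mag(X)=\int_{\R^n}u_X\,\rd z.
\end{equation}
\end{lem}

The identity \eqref{integral} is due to Leinster and Meckes \cite{leinmeck}.

\begin{proof}
Let $\rho(z)=\exp(-a\sqrt{1+|z-z_0|^2})$ with $a>0$ small. For $|\beta|\leq p$, Leibniz' rule gives $\partial^\beta(\rho^{\pm1}f)=\rho^{\pm1}(\partial^\beta f+f_\beta^\pm)$ with $\|f^\pm_\beta\|_{H^1}\leq Ca\|f\|$. The integrand of $[\rho^{-1}f,\rho g]$ is
$$(f(z)-\theta f(z'))(g(z)-\theta^{-1}g(z'))J(z-z'),\qquad\theta=\rho(z)/\rho(z'),$$
and $|\theta^{\pm1}-1|\leq a|z-z'|\e^{a|z-z'|}$. By \eqref{kernel} and the Cauchy-Schwarz inequality, we can therefore fix $a=a(n)$ such that
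\begin{equation}
\label{weighted}
|Q(\rho^{-1}f,\rho g)-Q(f,g)|\leq\tfrac12\|f\|\|g\|,\qquad f,g\in H^m.
\end{equation}

Let $u$ be a potential of $X$. By \eqref{weighted} and a cut-off argument, $Q(u,\rho g)=0$ for all $g\in H^m$ vanishing on $X$. Taking $g=\rho(u-1)$ gives
$$\tfrac12\|\rho u\|^2\leq Q(u,\rho^2u)=Q(u,\rho^2)\leq2\|\rho u\|\|\rho\|.$$
As $z_0$ is arbitrary, the local $H^m$-norms of $u$ are bounded in terms of $n$ alone.

Now let $w$ be the difference of a potential of $X$ and a potential of $Y$. We may assume $L\geq2$. Choose $\psi\in C_c^\infty(B(z_0,L))$ equal to $1$ on $B(z_0,L-1)$, with derivatives bounded independently of $L$. Since $\psi w$ vanishes on $X\cup Y$,
$$\tfrac12\|\rho w\|^2\leq Q(w,\rho^2(1-\psi)w)\leq2\|\rho w\|\|\rho(1-\psi)w\|\leq C\e^{-aL/2}\|\rho w\|.$$
This proves the first estimate, and uniqueness follows on letting $L\to\infty$. The choice $Y=\emptyset$ gives the decay. For compact $X$ the minimizer in Proposition \ref{capacity} is a potential. For general $X$, the potentials of $X\cap\overline{B}(0,N)$ form a Cauchy sequence for the norm $\|\rho\,\cdot\|$, and the limit is a potential of $X$. Finally, let $X$ be compact and let $\psi\in C_c^\infty$ equal $1$ near $0$. For large $N$ we have $\|u_X\|^2=Q(u_X,\psi(\cdot/N))$, and the right hand side tends to $\int u_X$.
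\end{proof}

Lemma \ref{local} allows us to replace a boundary by a periodic graph. Let $L\geq1$ and $\T_L=(\R/L\Z)^{n-1}$. For a Lipschitz function $h$ on $\T_L$, let $u_h$ be the potential of $X_h:=\{t\leq h(x)\}$, and put
$$\E(h):=\int_{\T_L}\left(h(x)+\int_{h(x)}^\infty u_h(x,t)\,\rd t\right)\rd x.$$
For periodic functions we define $Q$ and $\|\cdot\|$ by restricting the variable $z$ in \eqref{form} to one period. Let $Q'$ be $Q$ without the term $\int uv$, and fix a smooth function $\zeta(t)$ equal to $1$ for $t\leq1$ and to $0$ for $t\geq2$. Then
\begin{equation}
\label{variational}
\E(h)=\min\mathcal{J}(u),\qquad\mathcal{J}(u):=Q'(u,u)+\int_{\T_L\times\R}(u^2-1_{t<0})\,\rd z,
\end{equation}
where the minimum is over all $u\in\zeta+H^m(\T_L\times\R)$ with $u=1$ on $X_h$. Indeed, periodizing test functions shows that the minimizer $u$ is a potential, so $u=u_h$. Testing its Euler-Lagrange equation with $(1-u)\zeta(t/N)$ and letting $N\to\infty$ gives $Q'(u,u)=\int u(1-u)$, because $Q'(\zeta(\cdot/N),\zeta(\cdot/N))\to0$. This proves \eqref{variational}. It follows that $\E$ is increasing in $h$. Since $\E(h+a)=\E(h)+aL^{n-1}$ for constants $a$, the functional $\E$ is continuous under uniform convergence.

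We need to know that $u_h$ depends smoothly on $h$, even if $h$ is only Lipschitz. Put $r:=\min(\max(t,0),1)$. Let $\B$ be the Banach space of Lipschitz functions $\varphi$ on $\T_L\times\R$ which are $C^{p+1}$ for $t>0$ and have finite norm
$$\|\varphi\|_\B:=L^{-1}|\varphi(0)|+\Lip\varphi+\sum_{2\leq|\beta|\leq p+1}\sup_{t>0}r^{|\beta|-1}|\partial^\beta\varphi|.$$
If $\|\varphi\|_\B\leq1/2$, the map $\Phi(x,t):=(x,t+\varphi(x,t))$ is bi-Lipschitz and sends $\{t\leq0\}$ onto $X_h$, where $h=\varphi(\cdot,0)$. For smooth $h$ we can take $\varphi(x,t)=h(x)$. For Lipschitz $h$ with $h(0)=0$ we use the well-known flattening map of Ne\v{c}as and Dahlberg-Kenig-Stein (see \cite{dahlberg}), given by a mollifier $\eta$:
\begin{equation}
\label{extension}
\varphi(x,t)=\int h(x+ty)\eta(y)\,\rd y,\qquad\|\varphi\|_\B\leq C\Lip h.
\end{equation}

\begin{lem}
\label{smooth}
On a ball $\|\varphi\|_\B<\delta_0$, the maps $\varphi\mapsto\E(h)$ and $\varphi\mapsto w:=u_h\circ\Phi\in\zeta+H^m(\T_L\times\R)$ are smooth. Their derivatives of order $j\geq1$ have norm at most $C_jL^n$. For $t>0$ and $j\geq0$, the $j$-th derivative of $\varphi\mapsto w(x,t)$ has norm at most $C_jL^n\e^{-ct}$. The constants $\delta_0,c,C_j$ do not depend on $L$.
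\end{lem}

\begin{proof}
Let $V_h$ be the subspace of $H^m(\T_L\times\R)$ of functions vanishing on $X_h$. Upward translation, truncation and mollification show that $C_c^{p+1}(\{t>h\})$ is dense in $V_h$. We first prove that for $f\in C_c^{p+1}(\{t>0\})$ and $|\gamma|\leq p$,
\begin{equation}
\label{multiplier}
\|a\,\partial^\gamma f\|_{H^{m-p}}\leq C\|f\|\quad\mbox{whenever}\quad|a|+r|\nabla a|\leq r^{|\gamma|-p}\mbox{ for }t>0.
\end{equation}
We use the Hardy inequality
\begin{equation}
\label{hardy}
\|r^{|\gamma|-m}\partial^\gamma f\|_{L^2}\leq C\|f\|.
\end{equation}
For $|\gamma|=p$ it is trivial if $n$ is odd, and it follows by restricting the integral $[\partial^\gamma f,\partial^\gamma f]$ to $t'<0$ if $n$ is even. The one-dimensional Hardy inequality in $t$ then gives it for smaller $|\gamma|$.

For odd $n$, \eqref{multiplier} is immediate from \eqref{hardy}. For even $n$, put $g=a\partial^\gamma f$ and split $\iint|g(z)-g(z')|^2|z-z'|^{-n-1}$ into two parts. Where $|z-z'|\geq r(z)/2$, we also have $|z-z'|\geq r(z')/3$, so this part is at most $C\int g^2/r$. If $|\gamma|<p$, we bound the other part by $C\int r|\nabla g|^2$, integrating $\nabla g$ along segments. If $|\gamma|=p$, we use instead that on this part
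$$|g(z)-g(z')|\leq|\partial^\gamma f(z)-\partial^\gamma f(z')|+C|z-z'|r(z)^{-1}|\partial^\gamma f(z)|,$$
which gives the bound $C\|f\|^2+C\int|\partial^\gamma f|^2/r$. All these quantities are controlled by \eqref{hardy}, and \eqref{multiplier} follows.

By the chain rule, $(\partial^\beta(f\circ\Phi^{-1}))\circ\Phi=\sum_{|\gamma|\leq|\beta|}a_{\beta\gamma}\partial^\gamma f$. Each $a_{\beta\gamma}$ is a linear combination of products of a power of $(1+\partial_t\varphi)^{-1}$ with derivatives $\partial^{\alpha_i}\varphi$, where $|\alpha_i|\geq1$ and $\sum_i(|\alpha_i|-1)=|\beta|-|\gamma|$. So $a_{\beta\gamma}$ and all its derivatives with respect to $\varphi$ satisfy the condition in \eqref{multiplier}, up to constants. The change of variables $\Phi$ turns the kernel in \eqref{form} into
$$J(\Phi(z)-\Phi(z'))(1+\partial_t\varphi(z))(1+\partial_t\varphi(z')).$$
By \eqref{kernel}, its $j$-th derivative with respect to $\varphi$ is bounded by $C_j|z-z'|^{-n-1}\e^{-|z-z'|/4}$. Consequently
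$$\mathcal{J}((\zeta+f)\circ\Phi^{-1})=Q_\varphi(f,f)+2\ell_\varphi(f)+d_\varphi,$$
where the bounded form $Q_\varphi$ on $V_0$, the functional $\ell_\varphi\in V_0^*$ and the number $d_\varphi$ depend smoothly on $\varphi$. They and their derivatives are $O(1)$, $O(L^{(n-1)/2})$ and $O(L^n)$, respectively.

For small $\varphi$ we have $\|f\circ\Phi^{-1}\|^2=Q_\varphi(f,f)\geq\frac12\|f\|^2$. By density, $f\mapsto f\circ\Phi^{-1}$ is then an isomorphism $V_0\to V_h$. Now \eqref{variational} gives $w=\zeta-Q_\varphi^{-1}\ell_\varphi$ and $\E(h)=d_\varphi-\ell_\varphi(Q_\varphi^{-1}\ell_\varphi)$, which proves smoothness and the first bounds. Finally, $|w(x,t)|\leq C\e^{-ct}$ by Lemma \ref{local}. On intervals of fixed length one has the interpolation inequality $\|\phi^{(j)}\|_\infty^2\leq C_j\|\phi\|_\infty\|\phi\|_{C^{2j}}$. Applying it along lines in $\B$ and polarizing gives the last bound, with $\delta_0$ and $c$ halved.
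\end{proof}

\section*{Proof of Theorem \ref{main}}

We first compute the Taylor series of the potential at a flat boundary. For small smooth $h$ on $\T_L$ and $\mathrm{Re}\,s>-c$, put
$$F[h](s,x):=(1+s)^m\left(1-s\int_0^\infty\e^{-st}u_h(x,h(x)+t)\,\rd t\right).$$
By Lemma \ref{smooth} with $\varphi=h$, this depends smoothly on $h$. Let $F_j=F_j[h]$ be the coefficient of $\epsilon^j$ in the Taylor series of $F[\epsilon h]$. Define Fourier multipliers in $x$ by
$$\mu:=\sqrt{1-\Delta_x}-1,\qquad T:=\left(1+\frac{\mu}{1+s}\right)^{-m}.$$
At each frequency $\xi$, the symbols of $T^{\pm1}$ are holomorphic in $s$ outside $[-1-\mu(\xi),-1]$, including at $s=\infty$. For a function which is meromorphic at $s=\infty$, let $\Pi$ select the terms with positive powers of $s$ in its Laurent series there.

\begin{prop}
\label{taylor}
If $h$ is a trigonometric polynomial, then $F_0=1$ and, for $j\geq1$,
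\begin{equation}
\label{recursion}
F_j=T\,\Pi\,T^{-1}G_j-G_j,\qquad\mbox{where}\quad G_j:=\sum_{i=1}^j\frac{(-sh)^i}{i!}F_{j-i}.
\end{equation}
\end{prop}

\begin{proof}
Put $G_0=0$, and let $w_j$ be the Taylor coefficients in $\epsilon$ of $u_{\epsilon h}(x,\epsilon h(x)+t)$. The smooth family of tempered distributions $-\partial_tu_{\epsilon h}$ has Taylor coefficients
$$g_j=-\sum_{i=0}^j\frac{(-h\partial_t)^i}{i!}\partial_tw_{j-i}\in H^{m-1-j}(\T_L\times\R).$$
These are supported in $t\geq0$, and their Laplace transforms in $t$ are $(1+s)^{-m}(F_j+G_j)$. Since $(1-\Delta)^mu_{\epsilon h}=0$ for $t>|\epsilon|\max|h|$, we have $(1-\Delta)^mg_j=0$ for $t>0$.

Let $g(t)$ be the Fourier coefficient of $g_j$ at frequency $\xi$, and let $\lambda=1+\mu(\xi)$. Then
$$(\lambda+\partial_t)^mg=(\lambda-\partial_t)^{-m}(\lambda^2-\partial_t^2)^mg.$$
By the Paley-Wiener theorem, the left hand side is supported in $t\geq0$ and the right hand side in $t\leq0$. Its Laplace transform is therefore a polynomial. In other words, every Fourier coefficient of
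$$q_j:=T^{-1}(F_j+G_j)$$
is a polynomial in $s$. Since $F[\epsilon h]=1$ at $s=0$, we have $q_0(0)=1$ and $q_j(0)=0$ for $j\geq1$.

We now argue by induction on $j$. The Fourier coefficients of $F_j=Tq_j-G_j$ are meromorphic at $s=\infty$. Divided by $1+s$, they are square integrable on the imaginary axis, because $\partial_tw_j\in H^{m-1}$. Hence they are bounded at $\infty$, and so are those of $T^{-1}F_j$. This gives $F_0=q_0=1$ and $q_j=\Pi q_j=\Pi T^{-1}G_j$ for $j\geq1$.
\end{proof}

The identity $F_0=1$ shows that the potential $U(t)$ of the half-space $\{t\leq0\}$ satisfies $\int_0^\infty U\,\rd t=m$. Further, the Laurent coefficients of $T^{\pm1}$ at $\infty$ are polynomials in $\mu$. So \eqref{recursion} yields
\begin{equation}
\label{symbol}
F_j[h](s,x)=\sum_{\xi_1,\dots,\xi_j}f_j(s;\xi_1,\dots,\xi_j)\prod_{l=1}^j\hat h(\xi_l)\e^{i\xi_l\cdot x},
\end{equation}
where $f_j$ is a polynomial in $s$ and in the symbols of $\mu$ and $T$, evaluated at partial sums of the $\xi_l$. The function $f_j$ does not depend on $L$. It is smooth and of polynomial growth in the $\xi_l$, uniformly for $|s|\leq1/2$. By continuity, \eqref{symbol} holds for all smooth periodic $h$.

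The recursion \eqref{recursion} also makes sense for a polynomial $h$ on $\R^{n-1}$, if $T^{\pm1}$ act through their Taylor series in $\Delta_x$. Then $F_j$ is a polynomial in $x$ and $(1+s)^{-1}$, obtained by applying the Taylor series of $f_j$ at $\xi=0$ as a $j$-linear differential operator. Suppose that $h(0)=0$ and $\nabla h(0)=0$, and give $\partial^\alpha h(0)$ the \emph{weight} $|\alpha|-1$. Let $F^{(k)}(s)$ be the part of $\sum_jF_j(s,0)$ of total weight $k$. It is a universal polynomial in the $\partial^\alpha h(0)$ with $2\leq|\alpha|\leq k+1$, to which only $j\leq k$ contribute.

Given a smooth domain $X$ and $y\in\partial X$, choose Euclidean coordinates centered at $y$ in which $X$ is locally $\{t\leq h(x)\}$, with $\nabla h(0)=0$. Define
\begin{equation}
\label{density}
b_k(y):=\sum_{i=0}^k\sigma_i(y)\,(-\partial_s)^i\,\frac{\delta_{ik}-(1+s)^{-m}F^{(k-i)}(s)}{s}\bigg|_{s=0}.
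\end{equation}
The recursion commutes with $O(n-1)$, so $b_k$ is an $O(n-1)$-invariant polynomial of weight $k$ in the derivatives of $h$, and it does not depend on the choice of coordinates.

\begin{prop}
\label{asymptotics}
The expansion \eqref{expansion} holds with $c_k(X)=\int_{\partial X}b_{k-1}\,\rd S$ for $k\geq1$. Similarly, for $h\in C^\infty(\T_1)$, let $I_k(h)$ be the integral of $b_{k-1}$ over one period of $\partial X_h$. Then, uniformly for $h$ in bounded subsets of $C^\infty(\T_1)$,
$$\E(Rh(\cdot/R))\sim R^n\int_{\T_1}h\,\rd x+\sum_{k=1}^\infty I_k(h)R^{n-k},$$
where $\E$ is taken on $\T_R$.
\end{prop}

\begin{proof}
Fix $\psi\in C_c^\infty(\{|x|<1/2\})$ with $\psi=1$ for $|x|\leq1/4$. Let $h$ describe $\partial X$ near $y$ as above, and put $L=\sqrt R$. The $1$-periodic extensions $\eta_R$ of $\psi(x)L^2h(x/L)$ are bounded in $C^\infty(\T_1)$, uniformly in $y$ and in large $R$. So $h_R:=\eta_R(\cdot/L)$ is $L$-periodic with $\|h_R\|_\B=O(1/L)$, and $X_{h_R}$ agrees with $RX$ in the ball of radius $L/4$ about $Ry$. By Lemma \ref{smooth}, for every $N$ and for $s$ in a fixed small disk,
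$$F[h_R](s,0)=\sum_{j\leq N}F_j[h_R](s,0)+O(L^{n-N-1}).$$
By \eqref{symbol}, $F_j[h_R](s,0)=\sum f_j(s;\xi/L)\prod_l\hat\eta_R(\xi_l)$, with $\xi_l\in2\pi\Z^{n-1}$. The coefficients $\hat\eta_R$ decay rapidly. Replacing $f_j$ by its Taylor polynomial of degree $N$ therefore costs $O(L^{-N-1})$, and it leaves a polynomial in the numbers $\partial^\alpha h_R(0)=R^{1-|\alpha|}\partial^\alpha h(0)$. All terms of weight at most $N/2$ are retained. Since $N$ is arbitrary,
$$F[h_R](s,0)\sim\sum_{k=0}^\infty F^{(k)}(s)R^{-k}.$$
By Cauchy's estimates this expansion can be differentiated in $s$.

Let $\nu$ be the outer normal. In normal coordinates outside $RX$, \eqref{integral} and Lemma \ref{local} give
$$n!\omega_n\M_X(R)=\vol_n(X)R^n+\sum_iR^{n-1-i}\int_{\partial X}\sigma_i\int_0^{L/8}t^iu_{RX}(Ry+t\nu)\,\rd t\,\rd S+O(R^{-\infty}).$$
Again by Lemma \ref{local}, the inner integral agrees up to $O(R^{-\infty})$ with
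$$\int_0^\infty t^iu_{h_R}(0,t)\,\rd t=(-\partial_s)^i\,\frac{1-(1+s)^{-m}F[h_R](s,0)}{s}\bigg|_{s=0}.$$
Collecting powers of $R$ gives \eqref{density}. For a periodic graph the argument is the same, with the definition of $\E$ in place of \eqref{integral}.
\end{proof}

On the graph of a function $h$, the density $b_{k-1}\rd S/\rd x$ is real analytic in $\nabla h$ and polynomial in the higher derivatives. Hence the term of degree $j$ in the Taylor series of $I_k$ at $h=0$ is the integral of a differential polynomial with constant coefficients. We describe it by its \emph{symbol}, the symmetric polynomial on $\{\xi_1+\dots+\xi_j=0\}$ which multiplies $\hat h(\xi_1)\cdots\hat h(\xi_j)$. The symbol is determined by its values at lattice points.

\begin{lem}
\label{variations}
Write $\mu_i=\mu(\xi_i)$. The quadratic symbol of $I_k$ is the part of degree $k+1$ in the Taylor series of $m\mu_1$. The cubic symbol of $I_k$ is the part of degree $k+2$ in the Taylor series of
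\begin{equation}
\label{cubic}
\frac{m^2}{6}\left(2\mu_1\mu_2+2\mu_2\mu_3+2\mu_3\mu_1-\mu_1^2-\mu_2^2-\mu_3^2\right).
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be a trigonometric polynomial on $\T_L$, and let $\E_j(h)$ be the Taylor coefficients of $\E(\epsilon h)$. The definition of $F$ gives
$$\E(\epsilon h)=mL^{n-1}-\int_{\T_L}\partial_s\big(\e^{-\epsilon sh}F[\epsilon h]\big)\big|_{s=0}\,\rd x.$$
Since $T$ preserves mean values, $\int(F_j+G_j)\rd x=\int q_j\,\rd x$ is a polynomial in $s$, and $F_j$ is bounded at $\infty$. For $j\geq1$, it follows that $-\E_j$ is the coefficient of $s$ in the Laurent series of $\int G_j\,\rd x$ at $\infty$. From $\mu^2+2\mu=-\Delta_x$ we get
$$T^{\pm1}=1\mp m\mu s^{-1}+T_\pm s^{-2}+O(s^{-3}),\qquad T_\pm:=\tfrac{m^2}{2}\mu^2\mp\tfrac m2\Delta_x.$$
The recursion now gives
\begin{align*}
F_1&=s(1-T)h=m\mu h-s^{-1}T_+h+O(s^{-2}),\\
F_2&=-\tfrac12T_-(h^2)+m^2\mu(h\mu h)-hT_+h+O(s^{-1}).
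\end{align*}
Therefore $\E_1=\int h$, $\E_2=\int hF_1(\infty)$ and $\E_3=\int\big(hF_2(\infty)+\frac12h^2T_+h\big)$. As $T_++T_-=m^2\mu^2$, this means
\begin{equation}
\label{e2e3}
\E_2(h)=m\int_{\T_L}h\,\mu h\,\rd x,\qquad\E_3(h)=m^2\int_{\T_L}\left(h(\mu h)^2-\tfrac12h^2\mu^2h\right)\rd x.
\end{equation}
The symmetric multipliers of these two forms are $m\mu_1$ and \eqref{cubic}.

Now fix a trigonometric polynomial $h$ on $\T_1$ and an integer $N$. Compare Proposition \ref{asymptotics} for $\epsilon h$ with the Taylor expansion from Lemma \ref{smooth} for $L=R$. For small $\epsilon$, the cubic Taylor polynomials in $\epsilon$ of $\E(\epsilon Rh(\cdot/R))$ and of $\epsilon R^n\int h+\sum_{1\leq k<4N}I_k(\epsilon h)R^{n-k}$ differ by $O(R^n(\epsilon^4+R^{-4N}))$. Restricting to $|\epsilon|\leq R^{-N}$ shows that their coefficients differ by $O(R^{n-N})$. Thus, for $j=2,3$, the term of degree $j$ in $I_k$ is the coefficient of $R^{n-k}$ in the expansion of $\E_j(Rh(\cdot/R))$. The part of degree $d$ of the multiplier contributes $R^{n-1+j-d}$, so $d=k+j-1$.
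\end{proof}

We can now compute $c_3$ and $c_4$. An $O(n-1)$-invariant polynomial contains no monomials with an odd total number of derivatives. The invariants of weight $2$ are therefore quadratic in the Hessian of $h$. Those of weight $3$ are spanned by cubic invariants of the Hessian and by $\Delta_x^2h(0)$, and the latter equals $-\Delta_{\partial X}\sigma_1$ modulo the former. Hence
$$b_2=A_1\sigma_1^2+A_2\sigma_2,\qquad b_3=B_1\sigma_1^3+B_2\sigma_1\sigma_2+B_3\sigma_3+B_4\Delta_{\partial X}\sigma_1.$$
The last term integrates to zero, and terms containing $\sigma_j$ with $j\geq n$ are absent.

To leading order in $h$, $\sigma_j$ is the sum of the principal $j\times j$ minors of $-\nabla^2h$, which is a divergence. So $\int\sigma_2\,\rd S$ has no quadratic term and $\int\sigma_3\,\rd S$ has no cubic term. Put $a_i=|\xi_i|^2$, so that $\mu_i=a_i/2-a_i^2/8+\cdots$. The quadratic symbol of $\int\sigma_1^2\,\rd S$ is $a_1^2$, and Lemma \ref{variations} gives $A_1=-m/8$.

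When $\xi_1+\xi_2+\xi_3=0$, we have
$$Z:=2(a_1a_2+a_2a_3+a_3a_1)-a_1^2-a_2^2-a_3^2=4\big(a_1a_2-(\xi_1\cdot\xi_2)^2\big).$$
The cubic symbols of $\int\sigma_1^3\,\rd S$ and $\int\sigma_1\sigma_2\,\rd S$ are thus
\begin{equation}
\label{twosymbols}
a_1a_2a_3\qquad\mbox{and}\qquad\tfrac1{24}(a_1+a_2+a_3)Z.
\end{equation}
The second vanishes on collinear frequencies and the first does not, so they are linearly independent if $n\geq3$. The part of degree $6$ of \eqref{cubic} is
$$\frac{m^2}{48}\Big(\sum_ia_i^3-\sum_{i\neq j}a_i^2a_j\Big)=\frac{m^2}{48}\big(6a_1a_2a_3-(a_1+a_2+a_3)Z\big).$$
Hence $B_1=m^2/8$ and $B_2=-m^2/2$.

To find $A_2$ and $B_3$, we solve the recursion for $h=-\frac12\sum\kappa_ix_i^2$ over the ring $\R[\kappa_1,\dots,\kappa_{n-1}]/(\kappa_1^2,\dots,\kappa_{n-1}^2)$. Write $\sigma=\sigma_1$. In this ring
$$\sigma^i=i!\,\sigma_i,\qquad|\nabla h|^2=0,\qquad\Delta_x\e^{-sh}=s\sigma\e^{-sh}.$$
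The function $-\mathrm{div}(\nabla h/\sqrt{1+|\nabla h|^2})$ is constant, so the term with $B_4$ vanishes. Read degree by degree in $\kappa$, \eqref{recursion} says that $F=\sum_jF_j$ is the unique polynomial in $x$ and $(1+s)^{-1}$ for which $T^{-1}(\e^{-sh}F)$ is a polynomial in $s$ with value $1$ at $s=0$. We claim that
$$F=\left(\frac{\lambda(1+s)}{\lambda+s}\right)^m,\qquad\mbox{where}\quad\lambda:=\frac\sigma2+\sqrt{1+\frac{\sigma^2}{4}}.$$
Indeed, $\lambda-\lambda^{-1}=\sigma$, and for this $F$ we find $T^{-1}(\e^{-sh}F)=(\lambda\theta)^m\e^{-sh}$ with
$$\theta=\frac{\sqrt{1-s\sigma}+s}{\lambda+s}=\frac{\lambda^{-1}-s}{\sqrt{1-s\sigma}-s}.$$
Expand $\theta=1+O(\sigma)$ in powers of $\sigma$. The coefficients are rational in $s$. By the first expression their only possible finite pole is $-1$, and by the second it is $1$. So they are polynomials. Since $\lambda\theta=1$ at $s=0$, the claim follows.

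The operator $\sum_i\sigma_i(-\partial_s)^i|_{s=0}$ is evaluation at $s=-\sigma$. Summing \eqref{density} over $k$ therefore gives the power series
$$\sum_kb_k=\frac{\lambda^{2m}-1}{\sigma}=m+\frac{m^2}{2}\sigma+\frac{m(4m^2-1)}{24}\sigma^2+\frac{m^2(m^2-1)}{24}\sigma^3+\cdots.$$
The first two terms recover $c_1$ and $c_2$. The next two give, for $n\geq3$ and $n\geq4$ respectively,
$$2A_1+A_2=\frac{m(4m^2-1)}{12},\qquad6B_1+3B_2+B_3=\frac{m^2(m^2-1)}{4}.$$
Thus $A_2=m(2m^2+1)/6$ and $B_3=m^2(m^2+2)/4$. This proves Theorem \ref{main}.\qed

\begin{remark}
\label{discrepancy}
The sign of the Willmore term can be checked by hand for $n=3$. Outside a solid cylinder of radius $a$, the potential is the combination $u(\varrho)$ of $K_0(\varrho)$ and $\varrho K_1(\varrho)$ with $u(a)=1$ and $u'(a)=0$, where $\varrho$ is the distance to the axis. Its integral per unit area of the boundary is
$$\frac1a\int_a^\infty u\,\varrho\,\rd\varrho=\frac{2K_1(a)^2}{a\,(K_1(a)^2-K_0(a)^2)}=2+\frac2a-\frac{1}{4a^2}+O(a^{-3}).$$
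By Lemma \ref{local}, lengthening the cylindrical part of a smooth capsule thus changes $c_3$ by $-H^2$ per unit area. On the other hand, $c_3(B_3)=8\pi=2\mathcal{W}(\partial B_3)$ by \cite{barcarbs}. So $c_3$ is not a multiple of $\mathcal{W}$.

The last step of the proof in \cite{ggw} asserts that the symbols of certain layer potentials vanish at $\xi'=0$ two orders below the principal symbol. Already for the single layer operator in $\R^3$ this fails at non-umbilic points $y$, since
$$\int_{\partial X}\e^{-R|y-y'|}\,\rd S(y')=\frac{2\pi}{R^2}\left(1+\frac{3(\kappa_1-\kappa_2)^2}{8R^2}+O(R^{-3})\right).$$
\end{remark}

\section*{Proof of Theorem \ref{allk}}

We first show that for every $k\geq3$ one of the two symbols in Lemma \ref{variations} is non-zero, even when all frequencies lie on the first coordinate axis. For odd $k$, the quadratic symbol is $m\binom{1/2}{(k+1)/2}\xi^{k+1}\neq0$. For $k=2j$, take the frequencies $(\xi,-\xi-\eta,\eta)$. As $\eta\to0$, the bracket in \eqref{cubic} equals
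$$-(\mu_1-\mu_2)^2+2\mu_3(\mu_1+\mu_2)-\mu_3^2=\eta^2\left(2\sqrt{1+\xi^2}-2-\frac{\xi^2}{1+\xi^2}\right)+O(\eta^3).$$
The coefficient of $\eta^2\xi^{2j}$ is $2\binom{1/2}{j}+(-1)^j$. It is non-zero, because $|\binom{1/2}{j}|\leq1/8$ for $j\geq2$.

For $g\in C^\infty(\R)$ with $g''$ compactly supported, let $I(g)$ be the integral of $b_{k-1}$ along a cross-section of the cylinder $\{t=g(x_1)\}$, with respect to arc length. It is finite because $b_{k-1}$ vanishes on flat pieces. On $C_c^\infty(\R)$, the quadratic and cubic terms of $I$ have the symbols just considered. So there is an $f\in C_c^\infty(\R)$ for which $\tau\mapsto I(\tau f)$ has a non-zero Taylor coefficient of order $2$ or $3$.

Mollifying $-|x_1|$, we obtain a smooth concave function $g_0$ which equals $-|x_1|$ for large $|x_1|$ and satisfies $g_0''<0$ on the support of $f$. The function $(\tau_0,\tau)\mapsto I(\tau_0g_0+\tau f)$ is real analytic on $\R^2$ and not identically zero. Hence it is non-zero at some point of the open set $\{|\tau|<c\tau_0\}$, on which $g=\tau_0g_0+\tau f$ is concave if $c$ is small. Fix such a $g$ and consider the convex bodies
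$$\{(x_1,y)\in\R\times\R^{n-1}:|y|\leq1+\delta g(x_1/\delta)\}.$$
Outside a zone $|x_1|\leq C\delta$ they agree with the double cone $|y|\leq1-\tau_0|x_1|$. Rounding off the two tips, independently of $\delta$, gives smooth convex bodies $X_\delta$ which converge as $\delta\to0$.

The part of $\partial X_\delta$ outside the zone contributes $O(1)$ to $c_k$. After dilation by $1/\delta$, the boundary in the zone converges locally smoothly to the cylinder over the graph of $g$. The density $b_{k-1}$ scales like $\delta^{1-k}$ and arc length along the profile like $\delta$. Therefore
$$c_k(X_\delta)=\delta^{2-k}\big((n-1)\omega_{n-1}I(g)+o(1)\big),$$
which proves a).

For b), the case $n=2$, $k\leq4$ is contained in Theorem \ref{main}. Conversely, suppose that $c_k=\gamma\int_{\partial X}\sigma_1^{k-1}\rd S$. By perturbing a flat piece of the boundary of a domain, we see that the two sides have the same quadratic and cubic symbols. For $k\geq5$ both symbols of the right hand side vanish, contrary to the first paragraph. If $k=4$ and $n\geq3$, we contradict the linear independence of the symbols \eqref{twosymbols}, since $B_2\neq0$. If $k=3$ and $n\geq3$, the quadratic symbol forces $\gamma=-m/8$. Theorem \ref{main} then gives $\int_{\partial X}\sigma_2\,\rd S=0$ for all $X$, which is false for a ball.\qed

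\section*{Proof of Theorem \ref{convex}}

We begin with a). Put $Y=RX$ with $R\geq1$. At almost every $y\in\partial Y$ the outer unit normal $\nu(y)$ is unique, and we set
$$\beta(y):=\int_0^\infty u_Y(y+t\nu(y))\,\rd t.$$
By the local Steiner formula \cite[Section 4.2]{schneider}, Lebesgue measure on $\R^n\setminus Y$ is the image of $\rd S\,\rd t$ under $(y,t)\mapsto y+t\nu(y)$, plus a positive measure which gives the set $\{\dist(\cdot,Y)\leq t\}$ the mass $\sum_{k\geq2}\omega_kV_{n-k}(Y)t^k$. So Lemma \ref{local} implies
\begin{equation}
\label{steiner}
n!\omega_n\M_X(R)=\vol_n(Y)+\int_{\partial Y}\beta\,\rd S+O(R^{n-2}).
\end{equation}
Let $\delta_Y(y,l)$ be the supremum of $|\nu'-\nu(y)|$ over all outer unit normals $\nu'$ at points of $\partial Y\cap B(y,l)$. We claim that
\begin{equation}
\label{oscillation}
|\beta(y)-m|\leq C\sum_{l=1}^\infty\e^{-cl}\delta_Y(y,l).
\end{equation}

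Write $\delta_l=\delta_Y(y,l)$, fix a small $\delta_*=\delta_*(n)>0$, and let $l_*\geq1$ be the first integer with $\delta_{l_*}>\delta_*$. Use coordinates centered at $y$ in which $\nu(y)$ is vertical. For $1\leq l<l_*$, the set $Y$ agrees in $\{|x|,|t|<l/2\}$ with the subgraph of a function $h$ with $h(0)=0$ and Lipschitz constant at most $2\delta_l$. Let $h_l$ be the $l$-periodic extension of $\psi(x/l)h(x)$, with $\psi$ as in the proof of Proposition \ref{asymptotics}, and let $h_0=0$. Then $\Lip h_l\leq C\delta_l$. For a periodic Lipschitz function $g$ with $g(0)=0$ and extension $\varphi$ as in \eqref{extension}, put
$$\Gamma(g):=\int_0^\infty u_g(0,t)\,\rd t=\int_0^\infty w(0,t)(1+\partial_t\varphi(0,t))\,\rd t.$$
If $\delta_l=0$, then $h_l=h_{l-1}=0$. Otherwise consider
$$\phi(\tau):=\Gamma(\tau h_l/\delta_l)-\Gamma(\tau h_{l-1}/\delta_l),\qquad|\tau|\leq\delta_*.$$
The two graphs agree for $|x|\leq(l-1)/4$, so $|\phi|\leq C\e^{-cl}$ by Lemma \ref{local}. Lemma \ref{smooth} gives $|\phi''|\leq Cl^n$. By interpolation, $|\phi'|\leq C\e^{-cl/3}$. Since $\phi(0)=0$, we obtain $|\Gamma(h_l)-\Gamma(h_{l-1})|\leq C\e^{-cl/3}\delta_l$. Moreover $\Gamma(h_0)=m$, and Lemma \ref{local} gives $|\beta(y)-\Gamma(h_{l_*-1})|\leq C\e^{-cl_*}\leq C\e^{-cl_*}\delta_{l_*}/\delta_*$. Adding these estimates proves \eqref{oscillation}.

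Next we show that $\int_{\partial X}\delta_X(y,\varrho)\,\rd S\leq C\varrho$, with $C$ depending on $X$. It suffices to treat small $\varrho$ and a patch in which $\partial X$ is the graph of a convex Lipschitz function $f$. If $f$ is differentiable at $x$, then $\tilde f(x')=f(x')-f(x)-\nabla f(x)\cdot(x'-x)$ is convex and non-negative. Write $A_\varrho$ for the operator of averaging over balls of radius $\varrho$. By convexity,
$$\Lip\big(\tilde f|_{B(x,\varrho)}\big)\leq\frac1\varrho\sup_{B(x,2\varrho)}\tilde f\leq\frac C\varrho A_{4\varrho}\tilde f(x)=\frac C\varrho\big(A_{4\varrho}f(x)-f(x)\big).$$
The left hand side bounds $\delta_X(\cdot,\varrho)$ at the point over $x$. Integrate against a smooth cut-off function $\eta\geq0$ and move $A_{4\varrho}$ onto $\eta$. Since $A_{4\varrho}\eta-\eta=O(\varrho^2)$, the result is $O(\varrho)$, as required. By scaling, $\int_{\partial Y}\delta_Y(y,l)\,\rd S\leq ClR^{n-2}$. Together with \eqref{steiner} and \eqref{oscillation}, this proves a).

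For b), let $Y$ be a polytope, a wedge, or the subgraph of a periodic piecewise linear function of $x_1$. For a facet $S$ with outer normal $\nu_S$, let $S^+=\{y+t\nu_S:y\in S,\ t>0\}$, and define
$$D_Y(z):=u_Y(z)-1_Y(z)-\sum_S1_{S^+}(z)\,U(\dist(z,S)).$$
The term belonging to $S$ has integral $m\vol_{n-1}(S)$. For a half-space $D_Y=0$. If two such sets agree in $B(z,L)$, then their functions $D$ differ at $z$ by $O(\e^{-cL})$, by Lemma \ref{local} and the decay of $U$. For the wedge $W=\{t\leq-\tan(\alpha/2)|x_1|\}$, where $|\alpha|<\pi$, the function $D_W$ therefore decays exponentially with the distance from the ridge, uniformly for small $|\alpha|$. It depends only on $(x_1,t)$, and we define
$$e_n(\alpha):=\int_{\R^2}D_W\,\rd x_1\rd t.$$
Negative angles correspond to non-convex wedges, which we will also need.

Let $X$ be a polytope. Let $d_j(z)$ be the distance from $z$ to the union of the $j$-dimensional faces of $RX$, with the convention $d_{-1}(z)=R+|z|$. For a ridge $E$, let $W_E$ be the tangent wedge of $RX$ along $RE$, and let $\pi_E$ be the orthogonal projection onto the affine hull of $RE$. There is a $\theta>0$, independent of $R$ by scaling, with two properties. First, $RX$ agrees with some half-space in $B(z,\theta d_{n-2}(z))$. Second, if $\dist(z,RE)<\theta d_{n-3}(z)$, then $\pi_E(z)\in RE$ and $RX$ agrees with $W_E$ in $B(z,2\theta d_{n-3}(z))$. It follows that
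$$D_{RX}(z)=\sum_E1_{RE}(\pi_E(z))\,D_{W_E}(z)+O(\e^{-cd_{n-3}(z)}).$$
Indeed, if $d_{n-2}(z)\geq\theta d_{n-3}(z)$, then every term is of the size of the error. Otherwise we compare $RX$ with the wedge at the nearest ridge, and the other terms are of the size of the error. Integration over $\R^n$ gives the expansion in b).

It remains to prove \eqref{nonlinear}. By Lemma \ref{smooth}, \eqref{extension} and \eqref{e2e3},
\begin{equation}
\label{secondorder}
\Big|\E(h)-mL^{n-1}-\int_{\T_L}(h+m\,h\,\mu h)\,\rd x\Big|\leq CL^n(\Lip h)^3
\end{equation}
for trigonometric polynomials $h$ with small Lipschitz constant. Fej\'er means of a Lipschitz function converge uniformly and in $H^1$, and they do not increase the Lipschitz constant. Since $\E$ is continuous under uniform convergence, \eqref{secondorder} holds for all periodic $h$ with small Lipschitz constant.

Let $\alpha>0$ be small and put $L=\alpha^{-1/4}$. Let $h=h(x_1)$ be $L$-periodic and piecewise linear with slopes $O(\alpha)$. Suppose that its corners $y_i$ are at least $L/3$ apart, and let $\alpha_i$ be their signed angles. Comparing $D_{X_h}$ with the wedges at the corners, as above, gives
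$$L^{2-n}\E(h)=\int_0^L\left(h+m\sqrt{1+h'^2}\right)\rd x_1+\sum_ie_n(\alpha_i)+O(\e^{-cL}),$$
where the sum is over one period. We combine this with \eqref{secondorder} and the identity $\int h'^2=\int(2h\mu h+(\mu h)^2)$. Since $L^2\alpha^3=o(\alpha^2)$,
$$\sum_ie_n(\alpha_i)=-\frac m2\int_0^L(\mu h)^2\,\rd x_1+o(\alpha^2).$$
The measure $-h''$ consists of point masses $a_i=\alpha_i+O(\alpha^3)$ at the $y_i$. Let $\Psi$ be the inverse Fourier transform of $\mu(\xi)^2/\xi^4=(1+\sqrt{1+\xi^2})^{-2}$. Then $\Psi(y)=O(|y|^{-2})$ at infinity, and
$$\Psi(0)=\frac1\pi\int_0^\infty\frac{\cosh v}{(1+\cosh v)^2}\,\rd v=\frac{2}{3\pi}.$$
Parseval's identity and Poisson summation give
$$\int_0^L(\mu h)^2\,\rd x_1=\sum_{i,j}a_ia_j\sum_{l\in\Z}\Psi(y_i-y_j+lL)=\frac{2}{3\pi}\sum_i\alpha_i^2+o(\alpha^2).$$
Hence $\sum_ie_n(\alpha_i)=-\frac{m}{3\pi}\sum_i\alpha_i^2+o(\alpha^2)$.

We apply this first with the slopes $\tan\alpha$, $0$, $-\tan\alpha$ on intervals of length $L/3$, and then with the slopes $\pm\tan\alpha$ on intervals of length $L/2$:
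\begin{align*}
2e_n(\alpha)+e_n(-2\alpha)&=-\frac{6m}{3\pi}\alpha^2+o(\alpha^2),\\
e_n(2\alpha)+e_n(-2\alpha)&=-\frac{8m}{3\pi}\alpha^2+o(\alpha^2).
\end{align*}
Subtracting gives \eqref{nonlinear}, as $2m=n+1$.\qed

\begin{thebibliography}{99}

\bibitem{barcarbs} J. A. Barcel\'o, A. Carbery, \emph{On the magnitudes of compact sets in Euclidean spaces}, Amer. J. Math. 140 (2018), 449--494.

\bibitem{vdb} M. van den Berg, S. Srisatkunarajah, \emph{Heat flow and Brownian motion for a region in $\R^2$ with a polygonal boundary}, Probab. Theory Related Fields 86 (1990), 41--52.

\bibitem{cm} R. R. Coifman, Y. Meyer, \emph{Nonlinear harmonic analysis and analytic dependence}, Proc. Sympos. Pure Math. 43 (1985), 71--78.

\bibitem{ct} J. M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{cs} W. Craig, C. Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.

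\bibitem{dahlberg} B. E. J. Dahlberg, \emph{Poisson semigroups and singular integrals}, Proc. Amer. Math. Soc. 97 (1986), 41--48.

\bibitem{eskin} G. I. Eskin, \emph{Boundary value problems for elliptic pseudodifferential equations}, American Mathematical Society, 1981.

\bibitem{gg} H. Gimperlein, M. Goffeng, \emph{On the magnitude function of domains in Euclidean space}, Amer. J. Math. 143 (2021), 939--967.

\bibitem{ggw} H. Gimperlein, M. Goffeng, \emph{The Willmore energy and the magnitude of Euclidean domains}, arXiv:2109.10097.

\bibitem{ggl1} H. Gimperlein, M. Goffeng, N. Louca, \emph{Semiclassical analysis of a nonlocal boundary value problem related to magnitude}, arXiv:2201.11357.

\bibitem{ggl2} H. Gimperlein, M. Goffeng, N. Louca, \emph{The magnitude and spectral geometry}, arXiv:2201.11363.

\bibitem{leinster} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. 18 (2013), 857--905.

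\bibitem{leinmeck} T. Leinster, M. W. Meckes, \emph{The magnitude of a metric space: from category theory to geometric measure theory}, arXiv:1606.00095.

\bibitem{leinwill} T. Leinster, S. Willerton, \emph{On the asymptotic magnitude of subsets of Euclidean space}, Geom. Dedicata 164 (2013), 287--310.

\bibitem{liebloss} E. H. Lieb, M. Loss, \emph{Analysis}, second edition, American Mathematical Society, 2001.

\bibitem{meckes1} M. W. Meckes, \emph{Positive definite metric spaces}, Positivity 17 (2013), 733--757.

\bibitem{meckes2} M. W. Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. 42 (2015), 549--572.

\bibitem{schneider} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
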